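\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{main}{Main Theorem}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Critical classes of join graphs and reconstruction of the soluble radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The join graph of a finite group $G$ has the proper subgroups of $G$ as vertices, two of them being adjacent when they generate $G$. Lucchini proved that a group with the same join graph as a nilpotent group is supersoluble, leaving open whether an insoluble group can have the same join graph as a soluble one. We prove that it cannot. Among the twin classes of the graph we single out the critical ones, and we show that the intersection of their neighbourhood closures gives the soluble radical. The join graph also determines supersolubility, and determines the Fitting length up to an error of one. All these results hold for the lattice of intersections of maximal subgroups, which is a weaker invariant.
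\end{abstract}

\section{Introduction}

The study of a finite group through the mutual position of its subgroups has a long history. In 1941 Iwasawa characterized the supersoluble groups by their subgroup lattices, and in 1951 Suzuki and Zappa proved that the subgroup lattice detects solubility (see \cite{Suzuki} and \cite[Chapter 5]{Schmidt}). More recently, Ahmadi and Taeri \cite{AT} considered a graph which keeps only a small part of that lattice. In the version used in \cite{Lucchini}, the \emph{join graph} $\Delta(G)$ of a finite group $G$ has the proper subgroups of $G$ as vertices, and $A,B$ are adjacent if $\langle A,B\rangle=G$.

Lucchini \cite{Lucchini} observed that $\Delta(G)$ determines the lattice $\cM(G)$ formed by $G$ and all the intersections of maximal subgroups of $G$. He asked how similar two groups must be when their graphs, or these lattices, are isomorphic, and he dealt with the case in which one group is nilpotent. The other group need not be nilpotent, since $\Delta(C_3\times C_3)\cong\Delta(S_3)$, but it must be supersoluble. To our knowledge this is the strongest earlier result on the problem, and it leaves open whether solubility is preserved. We prove that it is.

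\begin{main}
Let $G$ and $H$ be finite groups such that $\Delta(G)\cong\Delta(H)$ or, more generally, $\cM(G)\cong\cM(H)$. Then:
\begin{enumerate}
\item[$(i)$] every isomorphism $\cM(G)\to\cM(H)$ maps the soluble radical of $G$ to the soluble radical of $H$. In particular, $G$ is soluble if and only if $H$ is soluble;
\item[$(ii)$] $G$ is supersoluble if and only if $H$ is supersoluble;
\item[$(iii)$] if $G$ and $H$ are soluble, their Fitting lengths differ by at most one.
\end{enumerate}
\end{main}

Part $(ii)$ contains the theorem of Lucchini quoted above, and the pair $C_3\times C_3$, $S_3$ shows that the bound in $(iii)$ is attained.

If the members of $\cM(G)$ are labelled by their indices, one can compute the probabilistic zeta function of $G$, which detects solubility by a theorem of Detomi and Lucchini \cite{DL}. Here no indices are given. Nor can we reduce to minimal simple groups, as is done for subgroup lattices in \cite{Shareshian}, because the part of $\cM(G)$ below a subgroup $K$ is usually different from $\cM(K)$.

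Our graph terminology comes from Bubboloni and Pinzauti \cite{BP} who, developing ideas of Cameron \cite{Cameron}, reconstruct the directed power graph of a group from the undirected one. They partition the vertices into closed twin classes, attach to each class its neighbourhood closure, and use the closures to sort the classes into types with an algebraic meaning. We use these notions for the complement of $\Delta(G)$ to state our lattice results in terms of the graph. The closures of the classes recover $\cM(G)$ (Section \ref{closure}). An abelian chief factor produces a configuration of closures resembling an affine space with its hyperplane at infinity, and we call a class \emph{critical} if no such configuration is based at it (Section \ref{affine}).

The main step is to show that every non-abelian chief factor produces a critical class (Theorem \ref{key}). If it did not, the group would act on a linear space whose points are maximal subgroups, and we would find a proper subgroup fixing no point, which is impossible there. The classification of the finite simple groups enters only through Theorem \ref{KMP}. Parts $(ii)$ and $(iii)$ come from a study of the same configurations in soluble groups (Section \ref{soluble}).

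\section{Notation and basic facts}

All groups are finite. We write $\Phi(G)$, $F(G)$ and $R(G)$ for the Frattini subgroup, the Fitting subgroup and the soluble radical of $G$, and $h(G)$ for the Fitting length of a soluble group. For $K\leq G$, we denote by $K_G$ the core of $K$ and by $\overline K$ the intersection of the maximal subgroups containing $K$, with $\overline G=G$. Thus $\cM(G)=\{\overline K:K\leq G\}$ has least element $\Phi(G)$, and its meet is the intersection. Intervals are always taken in this lattice:
$$[K,M]=\{Y\in\cM(G):K\leq Y\leq M\},\qquad [K,M)=[K,M]\setminus\{M\}.$$
If $B\trianglelefteq G$, then $[\overline B,G]\cong\cM(G/B)$.

\begin{lemma}\label{conj}
Let $1\neq X\leq G$ and let $M$ be a core-free maximal subgroup of $G$.
\begin{enumerate}
\item[$(i)$] If $L\leq G$ and every conjugate of $X$ lies in $M$ or in $L$, then $X\leq L_G$.
\item[$(ii)$] If $M$ contains a conjugate of $X$, then no other maximal subgroup contains exactly the same conjugates of $X$ as $M$.
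\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Let $E\leq L$ be generated by the conjugates of $X$ not contained in $M$. Such conjugates exist because $M_G=1$. As $M$ normalizes $E$, we have $E\trianglelefteq\langle M,E\rangle=G$. Hence $X\leq E\leq L_G$.

$(ii)$ The conjugates of $X$ in $M$ generate a subgroup which is normal in $M$ but not in $G$. Its normalizer is therefore $M$. A maximal subgroup containing exactly the same conjugates normalizes it too, and so equals $M$.
\end{proof}

The \emph{Sylow graph} of a group $T$ has the prime divisors of $|T|$ as vertices. Two primes are adjacent if they can be named $r,s$ so that $s$ divides $|N_T(R):RC_T(R)|$ for a Sylow $r$-subgroup $R$ of $T$. We need the following case of a theorem of Kazarin, Mart\'inez-Pastor and P\'erez-Ramos.

\begin{theorem}[\cite{KMP}]\label{KMP}
The Sylow graph of a non-abelian simple group is connected.
\end{theorem}

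We also use some standard facts. For (F1)--(F3) see \cite{DH}, and for (F4) see \cite[Theorem 15.16]{Isaacs}.
\begin{enumerate}
\item[(F1)] A soluble group $G$ with a core-free maximal subgroup $U$ is called \emph{primitive}. It has the form $V\rtimes U$, where $V=F(G)$ is a faithful irreducible $\mathbb{F}_pU$-module for some prime $p$. If $U\neq1$, the maximal subgroups not containing $V$ are the $|V|$ distinct conjugates $U^v$ with $v\in V$, and $U\cap U^v=C_U(v)$.
\item[(F2)] The supersoluble groups form a saturated formation, and so do the groups of Fitting length at most $n$. Hence a soluble group outside one of these classes has a primitive quotient $V\rtimes U$ outside the class, with $U$ inside it.
\item[(F3)] (Ore) If $M,M'$ are non-conjugate maximal subgroups of a soluble group $G$, then $MM'=G$.
\item[(F4)] Let a Frobenius group with kernel $Q$ and complement $C$ act on a finite vector space $V$ of characteristic not dividing $|Q|$. If $C_V(Q)=0$, then $\dim V=|C_1|\dim C_V(C_1)$ for every $C_1\leq C$.
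\end{enumerate}

\section{The neighbourhood closure in join graphs}\label{closure}

We recall the notions of \cite{BP}. In a graph, $N[x]$ consists of the vertex $x$ and its neighbours. Two vertices are \emph{closed twins} if they have the same closed neighbourhood, and the resulting equivalence classes are the \emph{$\mathtt N$-classes}. For a set $C$ of vertices, put $N[C]=\bigcap_{x\in C}N[x]$. The \emph{neighbourhood closure} of $C$ is $\hat C=N[N[C]]$.

We apply these notions to the complement of $\Delta(G)$, so that
$$N[A]=\{B<G:\langle A,B\rangle\neq G\},$$
and we speak of the $\mathtt N$-classes of $G$. The last assertion of the next result is due to Lucchini \cite{Lucchini}.

\begin{prop}\label{classes}
Two proper subgroups $A,B$ of $G$ are closed twins if and only if $\overline A=\overline B$. If $C$ is the $\mathtt N$-class of $A$, then $\hat C$ is the set of all subgroups of $\overline A$. Consequently, $\Delta(G)\cong\Delta(H)$ implies $\cM(G)\cong\cM(H)$.
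\end{prop}
\begin{proof}
The set $N[A]$ consists of the subgroups of the maximal subgroups containing $A$. Hence $N[A]\subseteq N[B]$ holds exactly when every maximal subgroup containing $A$ contains $B$, that is, when $B\leq\overline A$. This proves the first assertion. Since $N[C]=N[A]$, we have $B\in\hat C$ if and only if $N[A]\subseteq N[B]$, which proves the second. The closures of the $\mathtt N$-classes, ordered by inclusion, therefore form a poset isomorphic to $\cM(G)\setminus\{G\}$.
\end{proof}

We call $\overline A$ the \emph{root} of the class of $A$. The roots are precisely the members of $\cM(G)\setminus\{G\}$.

\section{Affine elements}\label{affine}

Let $K<X$ be members of $\cM(G)$. We denote by $\cA$ the set of maximal subgroups of $G$ containing $X$, and by $\cB$ the set of those containing $K$ but not $X$. Note that $\cB\neq\varnothing$.

\begin{definition}\label{defaffine}\rm
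We say that $X$ is \emph{affine over} $K$ if the following conditions hold.
\begin{enumerate}
\item[(A1)] For every $M\in\cB$, the map $L\mapsto L\cap M$ is a bijection from $\cA$ onto the set of maximal elements of $[K,M)$.
\item[(A2)] There are an abelian group $Z$ acting regularly on $\cB$ and subgroups $D_L\leq Z$, for $L\in\cA$, such that for all $L\in\cA$ and $M,M'\in\cB$,
$$L\cap M\leq M'\quad\Longleftrightarrow\quad M'-M\in D_L.$$
\end{enumerate}
The action is written additively, and $M'-M$ is the element of $Z$ sending $M$ to $M'$.
\end{definition}

These conditions involve only the abstract lattice $[K,G]$. In particular, if $X$ is affine over $\Phi(G)$, so are all its conjugates. By (A1), for $M\in\cB$ every member of $[K,M)$ lies in some member of $\cA$.

\begin{prop}\label{abelian}
Let $K\in\cM(G)$ and let $W/K_G$ be an abelian minimal normal subgroup of $G/K_G$. Then $\overline{KW}$ is affine over $K$.
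\end{prop}
\begin{proof}
We may assume $K_G=1$. Then $W\nleq K$, so $K<\overline{KW}$. The members of $\cA$ are the maximal subgroups containing $KW$, and those of $\cB$ are the complements of $W$ containing $K$.

Let $M\in\cB$. The isomorphism $M\cong G/W$ shows that $L\mapsto L\cap M$ is a bijection from $\cA$ onto the set of maximal subgroups of $M$ containing $K$. These subgroups thus belong to $\cM(G)$, and (A1) follows.

Let $Z$ be the group of derivations $\delta:G/W\to W$ which vanish on $KW/W$. The rule $M+\delta=\{m\,\delta(mW):m\in M\}$ defines a regular action of $Z$ on $\cB$. Let $D_L$ consist of the derivations vanishing on $L/W$. We have $L\cap M\leq M+\delta$ exactly when $\delta$ vanishes on $(L\cap M)W/W=L/W$. This is (A2).
\end{proof}

\begin{lemma}\label{two}
Suppose that $\Phi(G)=1$ and that $X$ is affine over $1$. Let $L\neq M$ be maximal subgroups, with $M$ core-free. If no third maximal subgroup contains $L\cap M$, then $X\leq L$.
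\end{lemma}
\begin{proof}
Let $X'$ be a conjugate of $X$ not contained in $M$. By (A1) for $X'$, some maximal subgroup contains both $X'$ and $L\cap M$. It can only be $L$. Now apply Lemma \ref{conj}\,$(i)$.
\end{proof}

\subsection{Examples of affine elements}

\begin{example}\rm
In $S_4$, the normal subgroup of order $4$ is affine over $1$. The set $\cB$ consists of the four point stabilizers, and $Z\cong C_2\times C_2$. The subgroup $D_L$ has order $2$ if $L$ is a Sylow $2$-subgroup and is trivial if $L=A_4$.
\end{example}

\begin{example}\label{short}\rm
Affine elements need not come from normal subgroups. If $K$ is maximal, then $G$ is affine over $K$. If $K<G$ is not maximal and every member of $[K,G]$ other than $K$ and $G$ is maximal, then each of those maximal subgroups $X$ is affine over $K$: take $Z$ cyclic of order $|\cB|$ and $D_X=Z$.
\end{example}

\subsection{Critical classes}

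We borrow the following name from \cite{BP}, although the defining condition is different.

\begin{definition}\rm
An $\mathtt N$-class of $G$ is \emph{critical} if no member of $\cM(G)$ is affine over its root.
\end{definition}

By Proposition \ref{classes}, the critical classes can be found from the unlabelled graph $\Delta(G)$. In view of Example \ref{short}, it is not obvious that insolubility forces their existence. The next theorem shows that it does.

\begin{theorem}\label{key}
Suppose that $G$ has a unique minimal normal subgroup $W$, and that $W$ is non-abelian. Then the $\mathtt N$-class of the trivial subgroup is critical.
\end{theorem}
\begin{proof}
We have $\Phi(G)=1$. Suppose, for a contradiction, that $X$ is affine over $1$, and use the notation of Definition \ref{defaffine}. Whatever we prove for $X$ also holds for its conjugates.

Let $\cP$ be the set of maximal subgroups not containing $W$, that is, of core-free maximal subgroups. We call them \emph{points}. The group $G$ acts on $\cP$ by conjugation. Since points are self-normalizing, $g$ fixes $P\in\cP$ if and only if $g\in P$. Only the identity fixes every point.

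\begin{claim}\label{c1}
Every maximal subgroup containing $W$ contains $X$. Thus $\cB\subseteq\cP$.
\end{claim}

Choose $M\in\cP$ with $|M\cap W|$ as large as possible. By the Frattini argument, the normalizer of a non-trivial Sylow subgroup of $W$ lies in a point. So $M\cap W\neq1$, and $M=N_G(M\cap W)$.

Let $L$ and $M'$ be maximal subgroups with $W\leq L$ and $L\cap M\leq M'$. If $W\leq M'$, then $M'\geq(L\cap M)W=L$, so $M'=L$. Otherwise $M'$ is a point containing $M\cap W$. The choice of $M$ gives $M'\cap W=M\cap W$, whence $M'=M$. Lemma \ref{two} now yields $X\leq L$.

\medskip
Put $\cA_0=\cA\cap\cP$, so that $\cP$ is the disjoint union of $\cA_0$ and $\cB$.

\begin{claim}\label{c2}
$\cA_0\neq\varnothing$.
\end{claim}

Suppose not. By (A1), the intersection of two distinct points lies in a maximal subgroup containing $W$. Hence every proper subgroup $E$ with $EW=G$ lies in exactly one maximal subgroup, which is a point. For a non-trivial Sylow subgroup $R$ of $W$, let $M(R)$ be the point containing $N_G(R)$. Call two prime divisors of $|W|$ equivalent if the corresponding points $M(R)$ are conjugate.

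Let $R$ be a non-trivial Sylow $r$-subgroup of $W$, put $M=M(R)$, and let $S$ be a non-trivial Sylow $s$-subgroup of $M\cap W$. The Frattini argument in $M$ gives $N_M(S)W=G$. So $M$ is the only maximal subgroup containing $N_M(S)$, and therefore it contains the proper subgroup $N_G(S)$. From $N_W(S)\leq M\cap W$ it follows that $S$ is a Sylow subgroup of $W$, and $M=M(S)$. Thus every prime dividing $|M\cap W|$ is equivalent to $r$.

Now $W$ is a direct power of a simple group $T$. Viewing $T$ as one of the factors, we have $N_T(R\cap T)\leq N_W(R)\leq M\cap W$. Hence primes adjacent in the Sylow graph of $T$ are equivalent. By Theorem \ref{KMP}, all the prime divisors of $|W|$ are equivalent. Then $M$ contains a Sylow subgroup of $W$ for every prime, so $W\leq M$, a contradiction.

\medskip
For distinct points $P,Q$, define the \emph{line} $\ell(P,Q)$ as the set of all maximal subgroups containing $P\cap Q$.

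\begin{claim}\label{c3}
If $L\in\cA_0$ and $M\in\cB$, then $\ell(L,M)=\{L\}\cup(M+D_L)\subseteq\cP$. Any two distinct members of this line intersect in $L\cap M$.
\end{claim}

If $L'\in\cA$ contains $L\cap M$, then $L\cap M\leq L'\cap M$, and (A1) gives $L'=L$. The description of the line now follows from (A2) and Claim \ref{c1}. For $M'\in M+D_L$, two applications of (A2) give $L\cap M'=L\cap M$. If $M''\neq M'$ also lies in $M+D_L$, then $L\cap M'\leq M'\cap M''<M'$, and the first inclusion is an equality by (A1).

\begin{claim}\label{c4}
Every non-zero element of $Z$ lies in $D_L$ for exactly one $L\in\cA_0$.
\end{claim}

If $0\neq M'-M\in D_L\cap D_{L'}$, then $L\cap M=M\cap M'=L'\cap M$ by Claim \ref{c3}, and so $L=L'$.

For existence, take a member of $\cA_0$. Being core-free, it has a conjugate $M_0$ in $\cB$, and $M_0$ contains a conjugate of $X$. Let $M\in\cB\setminus\{M_0\}$. By Lemma \ref{conj}\,$(ii)$, we can write $\{M_0,M\}=\{M_1,M_2\}$ so that some conjugate $X'$ of $X$ lies in $M_2$ but not in $M_1$. Apply (A1) and Claim \ref{c3} to $X'$. They show that $M_1\cap M_2$ is maximal in $[1,M_1)$, and that every maximal subgroup containing it is a point. By (A1) for $X$, it follows that $M_1\cap M_2=L\cap M_1$ for some $L\in\cA_0$. Then (A2) gives $M-M_0\in D_L$. As $M$ varies, $M-M_0$ runs through $Z\setminus\{0\}$.

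\begin{claim}\label{c5}
Let $P,Q$ be distinct points. Then $\ell(P,Q)$ consists of at least three points, any two of which intersect in $P\cap Q$. Moreover $P\cap Q\neq1$, and $D_L\neq Z$ for all $L\in\cA_0$.
\end{claim}

By Lemma \ref{conj}\,$(i)$, some conjugate of $X$ lies in neither $P$ nor $Q$. Claims \ref{c3} and \ref{c4}, applied to that conjugate, give the first assertion.

Suppose that $P\cap Q=1$. Then every maximal subgroup belongs to $\ell(P,Q)$. So all maximal subgroups are core-free, and they intersect pairwise trivially. In particular $G$ is a Frobenius group with complement $P$. Its kernel lies in a maximal subgroup, which cannot be core-free. Thus $P\cap Q\neq1$.

Finally, suppose that $D_L=Z$, and take $M\in\cB$. Since $L\cap M\neq1$, some point $L'$ is outside $\ell(L,M)=\{L\}\cup\cB$. Then $L'\in\cA_0$, and $D_{L'}\neq0$ because $\ell(L',M)$ has at least three points. This contradicts Claim \ref{c4}.

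\medskip
In particular, two distinct points lie on a unique line, and
\begin{equation}\label{fix}
\text{an element fixing two points of a line fixes all its points.}
\end{equation}
The next claim adapts the classical proof that a dilatation without fixed points is a translation.

\begin{claim}\label{c6}
Every $1\neq x\in X$ acts on $\cB$ as the translation by a non-zero element of $Z$.
\end{claim}

The element $x$ permutes $\cB$ and fixes every $L\in\cA_0$. So, by (A2),
\begin{equation}\label{parallel}
M'-M\in D_L\quad\Longrightarrow\quad (M')^x-M^x\in D_L.
\end{equation}
For $M\in\cB$, the lines $\ell(L,M)$ with $L\in\cA_0$ cover $\cP$. By \eqref{fix}, $x$ cannot fix $M$. Therefore $M\mapsto M^x-M$ maps $\cB$ into $Z\setminus\{0\}$. Since $|\cB|=|Z|$, two distinct points $M,M'$ have the same image $d$.

Let $P\in\cB$ lie outside $\ell(M,M')$; such a point exists by Claim \ref{c5}. Then $P-M\in D_{L_1}$ and $P-M'\in D_{L_2}$ for distinct $L_1,L_2\in\cA_0$. By \eqref{parallel} and Claim \ref{c4},
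$$(P^x-P)-d\in D_{L_1}\cap D_{L_2}=0.$$
So $x$ acts as translation by $d$ outside $\ell(M,M')$. Repeating the argument with $M,P$ in place of $M,M'$ covers the remaining points.

\medskip
Fix $1\neq x\in X$, let $d$ be its translation, and let $c(x)$ be the point $L\in\cA_0$ with $d\in D_L$. Then $x$ fixes $c(x)$ and leaves every line through $c(x)$ invariant. Indeed, such a line either has the form $\{L\}\cup(M+D_L)$ or is contained in $\cA_0$. Moreover, for any point $P$ moved by $x$, the point $c(x)$ is the only fixed point of $x$ on $\ell(P,P^x)$. Thus $c(y)$ is well defined for every conjugate $y$ of $x$, and $c(y^g)=c(y)^g$.

For conjugates $y,z$ of $x$, write $y\to z$ if $y$ moves $c(z)$. We shorten cycles in this digraph by an argument familiar from groups generated by transvections.

\begin{claim}\label{c7}
There are conjugates $y_1,y_2$ of $x$ with $y_1\to y_2\to y_1$.
\end{claim}

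The digraph has no loops. Every vertex $z$ has an incoming arc, because $c(z)$ is core-free. So there is a cycle $y_1\to\cdots\to y_k\to y_1$, and we choose one with $k\geq2$ minimal. Put $c_i=c(y_i)$.

Suppose that $k\geq3$, and let $y=y_2^{y_1}$. By minimality, $y_k$ fixes $c_2$ and $y_1$ fixes $c_3$. The point $c(y)=c_2^{y_1}$ lies on $\ell(c_1,c_2)$ and differs from $c_2$. As $y_k$ fixes $c_2$ and moves $c_1$, it moves $c(y)$ by \eqref{fix}. Also $y$ moves $c_3$, since $y_1$ fixes $c_3$ and $y_2$ moves it. Hence $y\to y_3\to\cdots\to y_k\to y$ is a closed walk of length $k-1$, contrary to the choice of $k$.

\medskip
Take $y_1,y_2$ as in Claim \ref{c7}. Both leave $\ell(c_1,c_2)$ invariant, so both normalize the intersection $Y=c_1\cap c_2$ of its members. Since $Y$ is non-trivial and core-free, $N_G(Y)$ lies in a maximal subgroup $P$. Then $P$ belongs to $\ell(c_1,c_2)$ and is fixed by both $y_1$ and $y_2$. But by \eqref{fix}, the only point of that line fixed by $y_i$ is $c_i$, and $c_1\neq c_2$. This contradiction proves the theorem.
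\end{proof}

\section{Affine elements in soluble groups}\label{soluble}

Let $G=V\rtimes U$ be a primitive soluble group as in (F1), with $V$ a $p$-group and $U\neq1$. Every maximal subgroup $Y$ of $U$ equals $VY\cap U$. So the maximal elements of $[1,U)$ are exactly the maximal subgroups of $U$.

\begin{lemma}\label{stabilizers}
Suppose that $C_U(v)$ is a maximal subgroup of $U$ for every $0\neq v\in V$, and that $|U|$ is not prime. Then $U=Q\rtimes C$ is a Frobenius group, where $|Q|=r$ is an odd prime different from $p$ and $|C|$ is prime. The subgroups $C_U(v)$ with $v\neq0$ are the $r$ conjugates of $C$.
\end{lemma}
\begin{proof}
Each orbit of $U$ on $V\setminus\{0\}$ spans $V$, so $U$ acts on it faithfully and primitively. A minimal normal subgroup $Q$ of $U$ is therefore regular on each orbit. Being elementary abelian and semiregular on $V\setminus\{0\}$, it has prime order $r\neq p$.

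Thus $U$ is a transitive group of degree $r$ with regular normal subgroup $Q<U$. It is a Frobenius group $Q\rtimes C$ with $1\neq|C|$ dividing $r-1$, and the stabilizers are the conjugates of $C$. These intersect pairwise trivially, so $C_V(C_1)=C_V(C)$ whenever $1\neq C_1\leq C$. By (F4), $C_1=C$. Hence $|C|$ is prime.
\end{proof}

\begin{prop}\label{unique}
If $|U|$ is not prime, then $\overline V$ is the only member of $\cM(G)$ which is affine over $1$.
\end{prop}
\begin{proof}
By Proposition \ref{abelian}, $\overline V$ is affine over $1$. Let $X$ be any element affine over $1$.

Suppose first that no conjugate of $U$ contains $X$. Then every member of $\cA$ contains $V$. Conversely, let $L\geq V$ be maximal. Some member of $\cA$ contains $L\cap U$, hence contains $(L\cap U)V=L$. So $L\in\cA$, and $X=\overline V$.

Otherwise we may assume $X\leq U$. For $v\neq0$, the subgroups $U$ and $U^v$ contain the same number of conjugates of $X$. By Lemma \ref{conj}\,$(ii)$, some conjugate lies in $U^v$ but not in $U$. So $C_U(v)$ is maximal in $U$ by (A1), and $U=Q\rtimes C$ is as in Lemma \ref{stabilizers}. The only maximal subgroups containing $Q=VQ\cap U$ are $VQ$ and $U$. Lemma \ref{two} gives $X\leq VQ$, so $X=Q$ and $|\cA|=2$. But for $v\neq0$ the subgroup $U^v\in\cB$ has $r+1>2$ maximal subgroups, contrary to (A1).
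\end{proof}

Since a lattice isomorphism need not preserve normality, we state the next results for arbitrary upper intervals.

\begin{prop}\label{fitting}
Let $G,H$ be soluble and let $K\in\cM(H)$. If $\cM(G)\cong[K,H]$, then $h(G)\leq h(H/K_H)+1$.
\end{prop}
\begin{proof}
We use induction on $h(G)$. If $G\neq1$ then $K\neq H$, so the result holds for $h(G)\leq2$.

Let $h(G)\geq3$. By (F2), after replacing $G$ by a quotient and enlarging $K$, we may assume that $G=V\rtimes U$ is primitive with $h(U)=h(G)-1$. We may also assume $K_H=1$. Then $\Phi(H)=1$, so $F(H)$ is the product of the minimal normal subgroups of $H$. Let $X\in[K,H]$ correspond to $\overline V$. By Propositions \ref{abelian} and \ref{unique}, $X=\overline{KW}$ for every minimal normal subgroup $W$ of $H$. Hence $F(H)\leq X_H$. Since $[X,H]\cong\cM(U)$, induction gives
$$h(G)-1=h(U)\leq h(H/X_H)+1\leq h(H),$$
as required.
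\end{proof}

\begin{lemma}\label{primeline}
Let $H$ be supersoluble. Suppose that $[K,H]$ consists of $K$, $H$ and $n+1\geq3$ maximal subgroups. Then $n$ is prime, and at least $n$ of those maximal subgroups have index $n$.
\end{lemma}
\begin{proof}
Assume $K_H=1$, let $W$ be a normal subgroup of prime order, and use the notation of the proof of Proposition \ref{abelian}. Since $K$ is not maximal, (A1) gives $\cA\neq\varnothing$. So $\overline{KW}$ is maximal, $|\cB|=n$, and $K=\overline{KW}\cap M$ is a maximal subgroup of any $M\in\cB$. Writing $M=\langle K,m\rangle$, we see that $\delta\mapsto\delta(mW)$ embeds $Z$ in $W$. Hence $n=|Z|=|W|$, which is the index of every member of $\cB$.
\end{proof}

\begin{prop}\label{super}
Let $G$ be soluble, $H$ supersoluble and $K\in\cM(H)$. If $\cM(G)\cong[K,H]$, then $G$ is supersoluble.
\end{prop}
\begin{proof}
Suppose not. By (F2) we may assume that $G=V\rtimes U$ is primitive, with $|V|=p^a$ and $a\geq2$. We may also assume $K_H=1$. If $|U|$ were prime, $\cM(G)$ would consist of $1$, $G$ and $p^a+1$ maximal subgroups, contrary to Lemma \ref{primeline}. So Proposition \ref{unique} applies.

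Let $W$ be a normal subgroup of $H$ of prime order. Then $X=\overline{KW}$ corresponds to $\overline V$, and its set $\cB$ corresponds to the set of conjugates of $U$. As $|\cB|=|Z|$ is a power of $|W|$, we have $|W|=p$.

Let $M\in\cB$ correspond to $U$. It has at most $p-1$ other conjugates in $H$, and each of them meets $M$ in $C_M(W)$. If $M'\in\cB$ is not conjugate to $M$, then $|M:M\cap M'|=p$ by (F3). Hence $C_U(v)$ fails to be maximal in $U$ for at most $p-1$ non-zero vectors $v$. The set of those vectors is invariant under $U$ and under non-zero scalars. Since $V$ is irreducible and $a\geq2$, that set is empty.

Thus $U=Q\rtimes C$ is as in Lemma \ref{stabilizers}, and $[X,H]\cong\cM(U)$ consists of $X$, $H$ and the $r+1$ members of $\cA$. By Lemma \ref{primeline}, at most one member of $\cA$ has index different from $r$.

On the other hand, the $r$ conjugates of $C$ in $U$ correspond to $r$ distinct subgroups of the form $M\cap M'=L\cap M$, with $M'\in\cB$ and $L\in\cA$. At most one of them is $C_M(W)$. For each of the others, $|H:L|=|M:L\cap M|=p$. So at least $r-1\geq2$ members of $\cA$ have index $p\neq r$, a contradiction.
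\end{proof}

\section{The reconstruction of the soluble radical}

We can now read the radical from the graph. In the next statement, an empty intersection of subgroups is $G$, and an empty intersection of closures is the whole vertex set.

\begin{theorem}\label{radical}
The radical $R(G)$ is the intersection of the roots of the critical classes. Hence the vertices of $\Delta(G)$ contained in $R(G)$ form the set
$$\bigcap_{C\ \mathrm{critical}}\hat C,$$
and $G$ is soluble if and only if it has no critical class.
\end{theorem}
\begin{proof}
Let $D$ be the intersection of the roots of the critical classes. If $K$ is such a root, then $G/K_G$ has no abelian minimal normal subgroup, by Proposition \ref{abelian}. So $R(G)\leq K$, and therefore $R(G)\leq D$.

Let $A/B$ be a non-abelian chief factor of $G$, and put $K=C_G(A/B)$. Then $G/K$ has a unique minimal normal subgroup, isomorphic to $A/B$. Hence $K\in\cM(G)\setminus\{G\}$ and $[K,G]\cong\cM(G/K)$. By Theorem \ref{key}, $K$ is the root of a critical class.

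Thus $D$ lies in the intersection $E$ of the centralizers of the non-abelian chief factors. Every chief factor of $G$ below $E$ is abelian, so $D\leq E\leq R(G)$. The remaining assertions follow from Proposition \ref{classes} and the fact that roots are proper subgroups.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{classes}, it is enough to consider an isomorphism $\alpha:\cM(G)\to\cM(H)$. Being affine is a lattice property, so $\alpha$ maps the roots of the critical classes of $G$ onto those of $H$. Since $\alpha$ preserves intersections, Theorem \ref{radical} gives $\alpha(R(G))=R(H)$. This proves $(i)$.

If one of the groups is soluble, then both are, by $(i)$. Parts $(ii)$ and $(iii)$ now follow from Propositions \ref{super} and \ref{fitting} with $K=\Phi(H)$, and from the same results with $G$ and $H$ interchanged.
\end{proof}

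\subsection{An example of reconstruction and two questions}

Consider first $A_5$. Besides $1$, $A_5$ and the maximal subgroups, $\cM(A_5)$ contains only the subgroups of orders $2$ and $3$. By Example \ref{short}, no class with non-trivial root is critical. The class of $1$ is critical, and here this can be seen directly. For $M\cong A_4$, $D_{10}$ and $S_3$, the poset $[1,M)$ has $7$, $5$ and $4$ maximal elements respectively. For every $X\neq1$, the set $\cB$ contains subgroups of all three types, so (A1) fails.

Now let $G=A_5\times S$, with $S$ soluble. The factors have no common composition factor, so $\cM(G)\cong\cM(A_5)\times\cM(S)$. The root of a critical class contains $S$, and the previous computation shows that it equals $S$. So $G$ has exactly one critical class, and its closure is the set of subgroups of $S$.

The following questions are not answered by our arguments.

\begin{question}
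If $G$ is a non-abelian simple group and $\cM(H)\cong\cM(G)$, is $H/\Phi(H)\cong G$?
\end{question}

\begin{question}
If $G$ is soluble with $h(G)\geq3$ and $\cM(H)\cong\cM(G)$, is $h(H)=h(G)$?
\end{question}

\end{document}
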